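# Quadraticity of Sasakian representation varieties without formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasuya proved that the representation variety of the fundamental group of a compact Sasakian manifold of dimension at least five is quadratic at every semisimple representation. We give a direct proof. We construct one flat connection over the expected quadratic cone by solving only the trace of the curvature equation, which is a Poisson equation. The rest of the curvature vanishes by an integration by parts. A comparison of tangent cones then finishes the proof.

## 1. Introduction

Let $M$ be a compact connected Sasakian manifold of dimension $2n+1$. Let $\Gamma=\pi_1(M,x)$, and let $\rho:\Gamma\to GL_m(\mathbb C)$ be a representation. The group $\Gamma$ acts on the matrix algebra $\mathfrak g=\mathfrak{gl}_m(\mathbb C)$ by $g\cdot X=\rho(g)X\rho(g)^{-1}$. Put
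$$Z=Z^1(\Gamma,\mathfrak g),\qquad Q=\{z\in Z:\ [z\cup z]=0\text{ in }H^2(\Gamma,\mathfrak g)\},$$
where $(z\cup z)(g,g')=z(g)\,(g\cdot z(g'))$. The cone $Q$ is defined by homogeneous quadratic equations. Both $Q$ and $\operatorname{Hom}(\Gamma,GL_m(\mathbb C))$ carry their natural, possibly non-reduced, structures.

**Theorem** (Kasuya [K2, Theorem 1.1]). *If $n\ge2$ and $\rho$ is semisimple, then the analytic germ of $\operatorname{Hom}(\Gamma,GL_m(\mathbb C))$ at $\rho$ is quadratic. More precisely, it is isomorphic to $(Q,0)$.*

### Previous work

For compact Kähler manifolds, quadraticity is due to Goldman and Millson [GM] at monodromies of polarized variations of Hodge structure, and to Simpson [S] at all semisimple representations. The Sasakian case with trivial $\rho$ is treated in [K1, PS].

The only proof of the full theorem that I know is Kasuya's [K2]. It has five steps.

1. The Biswas–Kasuya theorem [BK] shows that a harmonic metric is Reeb-invariant and transversely pluriharmonic. Its proof uses a Dirac operator for the Tanaka–Webster connection, following Petit [P].
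2. Transverse Hodge theory gives a $DD^c$-lemma, and hence formality of the basic complex.
3. A spectral sequence and a Green operator argument give a finite-dimensional model of the full de Rham complex.
4. The Goldman–Millson theory of augmented differential graded Lie algebras transfers the problem to this model.
5. The Lefschetz theorem for basic cohomology simplifies the equations in the model.

### What is new

The contribution of this paper is a simpler proof. It rests on two observations.

* **One family of representations suffices.** The tangent cone at $\rho$ always lies in $Q$. So a formal family over $Q$ with the tautological first-order term is automatically universal (§5). There is no need to classify deformations or to consider gauge equivalence.
* **Only the trace of the curvature equation has to be solved** (§4). The remainder vanishes by Lemma 2, which is a single integration by parts. The same lemma gives pluriharmonicity, so [BK] is not needed.

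The proof uses no basic cohomology, transversely elliptic theory, quasi-isomorphisms, spectral sequences or Goldman–Millson equivalence theorem. It does not reprove the other results of [K2], namely almost-formality in all degrees and the vanishing of cup products.

Apart from textbook material, including the ordinary Hodge theorem, we quote two general results. Both are also inputs to the earlier proof.

* **Corlette [C].** A semisimple flat complex vector bundle on a compact Riemannian manifold has a harmonic metric. This is a Hermitian metric whose Gram matrix $H$ in local flat frames satisfies $d*(H^{-1}dH)=0$.
* **Artin [A].** Two complex analytic germs with isomorphic completed local $\mathbb C$-algebras are isomorphic.

Several ideas are borrowed. Seeking corrections in the image of a second differential is the device of Tian [Ti] and Todorov [To]. Eyssidieux and Simpson [ES] construct related universal connections on Kähler manifolds. The term $b\eta$ in §4 and its treatment are suggested by the final computation in Kasuya's proof. Lemma 3(a) is a form of the Siu–Sampson–Corlette argument; compare [S, Lemma 1.1].

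## 2. Notation and Reeb invariance

From now on $n\geq 2$ and $\rho$ is semisimple.

### Sasakian geometry

Let $\eta$ be the contact form, $\xi$ the Reeb field, and $\omega=d\eta$. Locally, the space of Reeb orbits is a Kähler manifold with Kähler form $\omega$; see [BG]. We normalize the metric of $M$ to be $\eta\otimes\eta$ plus this Kähler metric. Then $\xi$ is Killing and $\mathrm{vol}=\omega^n\eta/n!$. Wedge signs are omitted throughout.

Since $\omega^n$ is exact, every closed scalar 1-form $\lambda$ satisfies
$$\int_M\lambda(\xi)\,\eta\,\omega^n=\int_M\lambda\,\omega^n=0.\tag{1}$$

A form $v$ is *basic* if $i_\xi v=0=L_\xi v$, that is, if it comes from the local Kähler quotients. Let $J$ act on basic $(p,q)$-forms as $i^{p-q}$. It is a real algebra automorphism that fixes $\omega$, and $J^2=(-1)^k$ in degree $k$. The operator $d^c=J^{-1}dJ$ anticommutes with $d$.

For a basic 2-form $\gamma$, define its trace $\Lambda\gamma$ by $n\gamma\,\omega^{n-1}=(\Lambda\gamma)\,\omega^n$. A basic $k$-form $v$ is *primitive* if $v\,\omega^{n-k+1}=0$. This is automatic for $k=1$, and it means $\Lambda v=0$ for $k=2$. Weil's pointwise formula [H, Proposition 1.2.31] gives, for the Hodge star of $M$,
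$$*v=-\frac{(Jv)\,\omega^{n-k}\eta}{(n-k)!}\qquad(v\text{ primitive of degree }k=1,2).\tag{2}$$

### Coefficients

Let $E$ be the flat bundle with monodromy $\rho$. Unless called scalar, forms and sections now take values in $\operatorname{End}E$. In flat frames they are matrices of forms, on which $d,*,L_\xi,J,\Lambda$ act entrywise. Brackets are graded commutators. A section $s$ is *parallel* if $ds=0$. Parallel sections are basic.

Fix a harmonic metric, with Gram matrix $H$, and put
$$v^\dagger=H^{-1}\bar v^{\,T}H,\qquad \psi=H^{-1}dH.$$
Both are globally defined, and $d*\psi=0$. Direct calculation gives
$$\psi^\dagger=\psi,\qquad d\psi=-\psi^2,\qquad \big(d(v^\dagger)\big)^\dagger=dv+[\psi,v].\tag{3}$$

The $L^2$ product is $(v,w)=\int_M\operatorname{tr}(v*w^\dagger)$, and $d^*$ denotes the formal adjoint of $d$. For $w$ of degree $k$, Stokes' theorem gives
$$(dv,w)=(-1)^k\int_M\operatorname{tr}(v\;d*w^\dagger).\tag{4}$$
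Taking $v=s$ and $w=ds$ for a section $s$, we obtain
$$d*(ds)^\dagger=0\ \Longrightarrow\ ds=0.\tag{5}$$

**Lemma 1.**

(a) *If $s$ is parallel, so is $s^\dagger$.*

(b) *$\psi(\xi)=0$. Hence $H$ and $\psi$ are basic.*

(c) *Every harmonic 1-form is basic.*

(d) *Every basic section has the form $b+d^*df$, with $b$ parallel and $f$ basic.*

*Proof.* (a) By (3), $d*(d(s^\dagger))^\dagger=d*[\psi,s]=[d*\psi,s]=0$. Apply (5).

(b) Put $s=\psi(\xi)$, so that $s^\dagger=s$. Cartan's formula and (3) give
$$L_\xi\psi=ds-i_\xi(\psi^2)=ds+[\psi,s]=(ds)^\dagger.$$
Since $\xi$ is Killing, $d*L_\xi\psi=L_\xi\, d*\psi=0$. So $ds=0$ by (5), and the display then gives $[\psi,s]=0$. Therefore
$$d\operatorname{tr}(s\psi)=-\operatorname{tr}(s\psi^2)=-\tfrac12\operatorname{tr}([s,\psi]\psi)=0.$$
Applying (1) to $\operatorname{tr}(s\psi)$ gives $(s,s)=0$.

By (b), the operator $L_\xi$ is skew-adjoint. It commutes with $d$, and so also with $d^*$.

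(c) Let $a$ be harmonic and put $s=a(\xi)$. Then $L_\xi a=ds$ is exact and coclosed, so it is zero. By (a), the scalar form $\operatorname{tr}(s^\dagger a)$ is closed. Applying (1) to it gives $(s,s)=0$.

(d) The Hodge theorem writes the given section as $b+d^*df$ with $b$ parallel. Applying $L_\xi$ gives $d^*dL_\xi f=0$, so $L_\xi f$ is parallel. Hence $(L_\xi f,L_\xi f)=-(f,L_\xi L_\xi f)=0$. ∎

## 3. The vanishing lemma

On basic forms define
$$\sigma v=Jv^\dagger,\qquad \delta=\sigma^{-1}d\,\sigma .$$
The map $\sigma$ is conjugate-linear and commutes with multiplication by $\omega$. It satisfies $\sigma^2=(-1)^k$ in degree $k$. Clearly $\delta^2=0$, and (3) gives
$$\delta=d^c+[\theta,\,\cdot\,],\qquad\text{where }\theta=J^{-1}\psi=-J\psi .$$
So $\delta$ is a complex-linear derivation of degree $+1$. (It is the operator $D^c$ of [K2].) It commutes with multiplication by $\omega$, and it kills parallel sections by Lemma 1(a).

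Let $v$ be primitive of degree $k=1,2$. Apply (2) to $v^\dagger$ and differentiate. The term coming from $d\eta$ vanishes by primitivity, so
$$d*v^\dagger=-\frac{\sigma(\delta v)\,\omega^{n-k}\eta}{(n-k)!}.\tag{6}$$
For $k=1$ the right side is $-(\Lambda\delta v)^\dagger\,\mathrm{vol}$. Hence (4) gives the Kähler identity
$$d^*v=\Lambda\delta v\qquad\text{for every basic 1-form }v.\tag{7}$$

**Lemma 2.** *A primitive basic 2-form $\gamma$ is zero in each of the following cases.*

(i) *$\gamma$ is $d$-exact on $M$, and $\delta\gamma=c\,\omega$ for a basic 1-form $c$ with $dc=0$.*

(ii) *$\gamma=\delta w+b\,\omega$ with $w$ basic and $b$ parallel, and $d\gamma=c\,\omega$ for a basic 1-form $c$ with $\delta c=0$.*

*Proof.* (i) By (6) and (2), $d*\gamma^\dagger=(n-1)*c^\dagger$. So by (4),
$$(dv,\gamma)=(n-1)\,(v,c)$$
for every 1-form $v$ on $M$, basic or not. Taking $v=c$ gives $c=0$. Then taking $v$ with $dv=\gamma$ gives $\gamma=0$.

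(ii) We apply (i) to the primitive form $\sigma\gamma$. By Lemma 1(a), $\sigma\gamma=d(\sigma w+b^\dagger\eta)$ is exact. Moreover $\delta\sigma\gamma=\sigma^{-1}d\gamma=-(\sigma c)\,\omega$, and $d\sigma c=\sigma\delta c=0$. ∎

**Lemma 3.**

(a) *$d\delta=-\delta d$.*

(b) *Every harmonic 1-form $a$ satisfies $\delta a=0$.*

(c) *For every basic 2-form $\gamma$, there are a basic section $f$ and a parallel section $b$ such that $\gamma+d\delta f+b\,\omega$ is primitive.*

*Proof.* (a) We have $d\delta+\delta d=[d\theta,\,\cdot\,]$, so it suffices to show $d\theta=0$. By (2),
$$0=d*\psi=\frac{d\theta\;\omega^{n-1}\eta}{(n-1)!},$$
so $d\theta$ is primitive. From $d\psi=-\psi^2$ we get $d^c\theta=-\theta^2$. Hence
$$\delta\,d\theta=-dd^c\theta+[\theta,d\theta]=d(\theta^2)+[\theta,d\theta]=0.$$
Apply Lemma 2(i) with $c=0$.

(b) The form $a$ is basic by Lemma 1(c). The form $\delta a$ is primitive by (7), and $d\delta a=-\delta da=0$. Apply Lemma 2(ii) with $b=0$ and $c=0$.

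(c) By (a) and (7), $\Lambda(\gamma+d\delta f+b\,\omega)=\Lambda\gamma-d^*df+nb$. Apply Lemma 1(d) to $\Lambda\gamma$. ∎

## 4. A flat connection over the cone

Let $R=\bigoplus_{k\ge0}R_k$ be the coordinate ring of $Q$, graded by polynomial degree, and let $\hat R=\prod_kR_k$. We consider formal series $v=\sum v_k$, where $v_k$ is a form with coefficients in the finite-dimensional space $R_k$. The lemmas above are applied to each coefficient in a basis of $R_k$.

**Proposition 4.** *Let $a$ be a harmonic 1-form with coefficients in $R_1$, such that $a^2$ is exact as a form with coefficients in $R_2$. Then there is a series of 1-forms $\alpha=a+\alpha_2+\alpha_3+\cdots$ with $d\alpha+\alpha^2=0$.*

*Proof.* We look for
$$\alpha=A+b\,\eta,\qquad A=a+\sum_{k\ge2}\delta f_k,\qquad b=\sum_{k\ge2}b_k,$$
with $f_k$ basic sections and $b_k$ parallel sections. Put
$$F=dA+A^2+b\,\omega,\qquad C=[A,b].$$
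These forms are basic, and direct expansion gives
$$d\alpha+\alpha^2=F+C\eta,\qquad\quad dF+[A,F]=C\omega.\tag{8}$$
By Lemma 3(b), $\delta A=0$. Since also $\delta b=0$, we have $\delta C=0$. By Lemma 3(a), $\delta F=0$ as well.

We have $F_1=da=0$ and, for $k\ge2$,
$$F_k=d\delta f_k+b_k\,\omega+\sum_{0<i<k}A_iA_{k-i}.$$
Using Lemma 3(c), choose $f_k$ and $b_k$ successively so that **every $F_k$ is primitive**. We show by induction that every $F_k$ is then zero.

The form $F_2=d(\delta f_2+b_2\eta)+a^2$ is exact and $\delta$-closed. So it vanishes by Lemma 2(i).

Let $k\ge3$. In each product $A_iA_{k-i}$, one factor is $\delta$-exact and the other is $\delta$-closed. So the product is $\delta$-exact. Also $d\delta f_k=-\delta df_k$. Hence
$$F_k=\delta w+b_k\,\omega$$
for some basic $w$. By induction $F_j=0$ for $j<k$, so the second identity in (8) gives $dF_k=C_k\,\omega$. Lemma 2(ii) now gives $F_k=0$.

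Thus $F=0$, and (8) gives $C\omega=0$. Since $n\ge2$, multiplication by $\omega$ is pointwise injective on basic 1-forms. So $C=0$, and $d\alpha+\alpha^2=0$. ∎

## 5. Proof of the theorem

Let $(\mathcal O,\mathfrak m)$ be the completed local ring of $\operatorname{Hom}(\Gamma,GL_m(\mathbb C))$ at $\rho$. The map $(1+\varepsilon z)\rho$ is a homomorphism modulo $\varepsilon^2$ exactly when $z\in Z$. Therefore
$$\mathfrak m/\mathfrak m^2=Z^*=R_1 .$$
Let $u\in Z\otimes Z^*$ be the tautological cocycle. By definition, $R$ is the quotient of $\operatorname{Sym}Z^*$ by the components of the class $[u\cup u]\in H^2(\Gamma,\mathfrak g)\otimes\operatorname{Sym}^2Z^*$.

**Step 1: a surjection $e:R\to\operatorname{gr}\mathcal O$.** Choose a linear splitting $\mathfrak m/\mathfrak m^3=\mathfrak m/\mathfrak m^2\oplus\mathfrak m^2/\mathfrak m^3$. Modulo $\mathfrak m^3$, the universal representation is $(1+u+v)\rho$, where $v$ has coefficients in $\mathfrak m^2/\mathfrak m^3$. Since it is a homomorphism,
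$$(u\cup u)(g,g')=v(gg')-v(g)-g\cdot v(g').$$
So $[u\cup u]$ vanishes in $H^2(\Gamma,\mathfrak g)\otimes\mathfrak m^2/\mathfrak m^3$. The natural surjection
$$\operatorname{Sym}Z^*\to\operatorname{gr}\mathcal O=\bigoplus_k\mathfrak m^k/\mathfrak m^{k+1}$$
therefore factors through a surjection $e:R\to\operatorname{gr}\mathcal O$. It is the identity in degree one.

**Step 2: a homomorphism $p:\mathcal O\to\hat R$.** View $\operatorname{End}E$-valued forms as equivariant matrix-valued forms on the universal cover $(\tilde M,\tilde x)$. The natural map $H^*(\Gamma,\mathfrak g)\to H^*(M,\operatorname{End}E)$ is multiplicative, and it is bijective in degree one. Its inverse in that degree sends a closed form $a$ to the period cocycle $g\mapsto\int_{\tilde x}^{g\tilde x}a$.

Let $a$ be the harmonic form, with coefficients in $R_1$, that represents $[u]$. Since $[u\cup u]=0$ over $R$, the form $a^2$ is exact. Let $\alpha$ be the series given by Proposition 4.

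Because $d\alpha+\alpha^2=0$, the equation $dP=P\alpha$ with $P(\tilde x)=1$ has a unique solution on $\tilde M$ with values in $GL_m(\hat R)$. (Solve it in each finite-dimensional quotient $R/R_{>k}$.) By equivariance, $y\mapsto P(gy)\rho(g)$ solves the same differential equation. Hence
$$P(gy)\rho(g)=\rho_\alpha(g)P(y),\qquad\text{where }\ \rho_\alpha(g)=P(g\tilde x)\rho(g).$$
It follows that $\rho_\alpha:\Gamma\to GL_m(\hat R)$ is a homomorphism. Its expansion is
$$\rho_\alpha(g)=\Big(1+\int_{\tilde x}^{g\tilde x}a+\text{terms of degree}\ge2\Big)\rho(g).$$

The linear term is a cocycle cohomologous to $u$. Conjugating $\rho_\alpha$ by $1+X$, with $X\in\mathfrak g\otimes R_1$, adds $X-g\cdot X$ to this term. So we may arrange that it equals $u$. The resulting representation defines a local homomorphism $p:\mathcal O\to\hat R$ that induces the identity on $Z^*$.

**Step 3: comparison.** The composite
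$$R\xrightarrow{\ e\ }\operatorname{gr}\mathcal O\xrightarrow{\ \operatorname{gr}p\ }R$$
is the identity on $R_1$, which generates $R$. So it is the identity. Since $e$ is surjective, both $e$ and $\operatorname{gr}p$ are bijective. The rings $\mathcal O$ and $\hat R$ are complete, so $p$ is an isomorphism.

By Artin's theorem, the analytic germ of $\operatorname{Hom}(\Gamma,GL_m(\mathbb C))$ at $\rho$ is isomorphic to $(Q,0)$. ∎

## References

[A] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968), 277–291.

[BG] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[BK] I. Biswas and H. Kasuya, *Higgs bundles and flat connections over compact Sasakian manifolds*, Comm. Math. Phys. 385 (2021), 267–290.

[C] K. Corlette, *Flat $G$-bundles with canonical metrics*, J. Differential Geom. 28 (1988), 361–382.

[ES] P. Eyssidieux and C. Simpson, *Variations of mixed Hodge structure attached to the deformation theory of a complex variation of Hodge structures*, arXiv:0902.2626.

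[GM] W. M. Goldman and J. J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988), 43–96.

[H] D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.

[K1] H. Kasuya, *Cohomologies of Sasakian groups and Sasakian solvmanifolds*, arXiv:1410.5183.

[K2] H. Kasuya, *Almost-formality and deformations of representations of the fundamental groups of Sasakian manifolds*, arXiv:2007.14544.

[P] R. Petit, *Harmonic maps and strictly pseudoconvex CR manifolds*, Comm. Anal. Geom. 10 (2002), 575–610.

[PS] S. Papadima and A. I. Suciu, *The topology of compact Lie group actions through the lens of finite models*, arXiv:1511.08948.

[S] C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.

[Ti] G. Tian, *Smoothness of the universal deformation space of compact Calabi–Yau manifolds and its Petersson–Weil metric*, in *Mathematical Aspects of String Theory*, World Scientific, 1987, 629–646.

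[To] A. N. Todorov, *The Weil–Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi–Yau) manifolds I*, Comm. Math. Phys. 126 (1989), 325–346.
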